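\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{introproposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Sp}{Sp}

\title{A B\'ezout inequality and the Tannakian characterization of Jacobians}
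\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Podelski proved that a principally polarized abelian variety is a Jacobian if its theta divisor has the Tannakian data and the characteristic classes $c_1,c_2$ of a Jacobian, and if its Gauss map satisfies a finiteness condition. We give a short proof, which also removes the finiteness condition. It rests on an identity for fourth powers, B\'ezout's theorem, and the Matsusaka--Ran criterion.
\end{abstract}

\section{Introduction}

The Schottky problem asks how to recognize the Jacobians of curves among the complex principally polarized abelian varieties (ppav's) $(A,\Theta)$ of dimension $g$. Since the work of Andreotti and Mayer \cite{AM}, one approach has been through the singularities of $\Theta$. These are reflected in the characteristic cycle of the intersection complex $\IC_\Theta$, and hence in the associated classes $c_r(\Theta)\in \HH_{2r}(A,\ZZ)$, whose definition we recall in Section~\ref{sec:branches}. Podelski \cite{Pod} showed that $c_1(\Theta)$ and $c_2(\Theta)$, combined with representation-theoretic data, detect Jacobians. Our purpose is to give a simpler proof of his criterion.

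Throughout, $n=g-1$ and $\theta$ is the translation-invariant K\"ahler form representing $[\Theta]$. We write $\ast$ for the Pontryagin product on homology, and set
\[
w_r=\frac{[\Theta]^{g-r}}{(g-r)!}\in \HH_{2r}(A,\ZZ)\,,\qquad
\deg\alpha=\int_\alpha\theta^r\quad\text{for }\alpha\in\HH_{2r}(A,\RR)\,.
\]

\medskip
\textbf{Fake Jacobians.} Convolution of perverse sheaves attaches to $\IC_\Theta$ a reductive group $G_\Theta$ and a representation $\omega_\Theta$ of dimension $\chi(\IC_\Theta)$ \cite{KW}. As in \cite{Kra}, we call $(A,\Theta)$ a \emph{fake Jacobian} if, for some symmetric translate of $\Theta$,
\[
(G_\Theta,\omega_\Theta)=
\begin{cases}
\bigl(\Sl_{2n}(\CC)/\mu_n\,,\ \Alt^n\CC^{2n}\bigr) & \text{(case $\eps=0$), or}\\[2pt]
\bigl(\Sp_{2n}(\CC)/\mu_{\gcd(2,n)}\,,\ \Alt^n\CC^{2n}/\Alt^{n-2}\CC^{2n}\bigr) & \text{(case $\eps=1$).}
\end{cases}
\]
These are the pairs that occur for non-hyperelliptic and hyperelliptic Jacobians, respectively \cite{Wei}. We treat both cases at once by putting
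\[
m_r=\binom{2n-2r}{n-r}-\eps\binom{2n-2r}{n-r-2}\,,
\]
where binomial coefficients with negative lower entry are zero. Fake Jacobians are indecomposable (Section~\ref{sec:kraemer}), so they are Jacobians if $g\leq 2$. We assume $g\geq 3$ from now on.

\begin{maintheorem}\label{thm:main}
Let $(A,\Theta)$ be a fake Jacobian such that $c_r(\Theta)=m_rw_r$ for $r=1,2$. Then $(A,\Theta)$ is the Jacobian of a smooth curve.
\end{maintheorem}

This is \cite[Th.~1]{Pod} without its third hypothesis, which requires the \emph{problematic locus} of the Gauss map to have codimension greater than $2$. The main step of our proof is to show that the two numerical hypotheses put us in the equality case of a general bound.

\begin{introproposition}\label{prop:intro}
Every fake Jacobian satisfies
\[
\deg c_2(\Theta)\ \leq\ \frac{m_2}{2m_1^2}\,\deg\bigl(c_1(\Theta)\ast c_1(\Theta)\bigr)\,.
\]
\end{introproposition}

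\textbf{Relation to earlier work.} Like \cite{Pod}, we start from a theorem of Kr\"amer, which expresses the characteristic cycle of a fake Jacobian through exterior powers of an auxiliary cycle $\Lambda$. The difficulty is to prove that $\Lambda$ comes from a curve. Using Chern--Mather classes for this was proposed in \cite{Kra}, and the plan of showing $c_2(\Lambda)=0$ is Podelski's. He carries it out by determining when the Chern--Mather class is a morphism of $\lambda$-rings, which is where the problematic locus arises. He then computes the classes of exterior powers from a generating series, and concludes with Schreieder's theorem on curve summands of theta divisors \cite{Sch}.

Our observation is that multiplicativity is not needed. An elementary identity reduces the exterior powers to the single product of $\Lambda$ with itself. For this product an upper bound suffices, because the defect of multiplicativity and $c_2(\Lambda)$ enter the formula with the same sign and so must vanish together. The bound is a numerical case of the effectivity statement in \cite[Sec.~2.4]{Pod} (compare \cite[Lem.~3.3.1]{Kra}), and we prove it directly by moving the diagonal of a plane. Finally, the curves we obtain have total degree at most $g$, so the classical Matsusaka--Ran criterion takes the place of Schreieder's theorem. The proof uses no result of \cite{Pod}.

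\medskip
Section~\ref{sec:conormal} fixes notation, states Kr\"amer's theorem and proves the B\'ezout inequality. Proposition~\ref{prop:intro} and Theorem~\ref{thm:main} are proved in Section~\ref{sec:jacobians}.

\section{Conormal geometry}\label{sec:conormal}

\subsection{Branches and Chern--Mather classes}\label{sec:branches}

Let $V=T_0^\vee A$, so that $\PP V\simeq\PP^n$. For an irreducible subvariety $Z\subsetneq A$, let $\Lambda_Z\subset A\times\PP V$ be the closure of the projectivized conormal bundle of its smooth locus. It is irreducible of dimension $n$, and is called \emph{clean} if it dominates $\PP V$. An \emph{effective clean cycle} is a finite sum of clean conormal varieties, with repetitions allowed. The main example is $\cc(\IC_\Theta)$, the clean part of the projectivized characteristic cycle of $\IC_\Theta$.

The support of an effective clean cycle $\Lambda$ is finite and \'etale over a dense Zariski open set $U\subset\PP V$, which we shrink whenever convenient. Over a small ball in $U$, the cycle $\Lambda$ is therefore the sum of the graphs of holomorphic maps $p_1,\dots,p_N$ with values in $A$. We call them the \emph{branches} of $\Lambda$, and list them with multiplicity. Symmetric expressions in the branches are defined on all of $U$. In particular, their sum is a rational map from $\PP V$ to an abelian variety, so
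\begin{equation}\label{eq:constant}
p_1+\dots+p_N\quad\text{is constant.}
\end{equation}

Let $L\subset\PP V$ be a general linear subspace of dimension $r$. By Kleiman's transversality theorem \cite{Kle}, intersecting $\Lambda$ with $A\times L$ gives an effective $r$-cycle $\Lambda|_L$ with no component over $L\setminus U$. The \emph{Chern--Mather class} $c_r(\Lambda)\in\HH_{2r}(A,\ZZ)$ is the pushforward of $[\Lambda|_L]$ to $A$. Thus $c_0(\Lambda)$ is $N$ times the class of a point, and
\begin{equation}\label{eq:integral}
\int_{c_r(\Lambda)}\eta=\int_{L\cap U}\ \sum_{i=1}^N p_i^\ast\eta
\end{equation}
for every closed $2r$-form $\eta$ on $A$. By definition, $c_r(\Theta)=c_r(\cc(\IC_\Theta))$.

\subsection{The cycle attached to a fake Jacobian}\label{sec:kraemer}

The theta divisor of a fake Jacobian is irreducible. Otherwise $(A,\Theta)$ would be a product \cite[Sec.~4.3]{BL}, each component of $\Theta$ would be stable under a non-zero abelian subvariety, and we would have $\dim\omega_\Theta=\chi(\IC_\Theta)=0$. It follows that the Gauss map of $\Theta$ is dominant \cite[Sec.~4.4]{BL}, so $\Lambda_\Theta$ is a component of $\cc(\IC_\Theta)$.

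Suppose that $\Lambda$ has branches $p_1,\dots,p_N$. For $I\subset\{1,\dots,N\}$ we write $p_I=\sum_{i\in I}p_i$, and we use the same notation for sums of vectors or numbers. The cycle $[e]_\ast\Lambda$ is the one with branches $ep_i$, and $\Alt^k\Lambda$ is the one with branches $p_I$ for $|I|=k$ (see \cite[Prop.~1.3.3]{Kra}). The Tannakian hypothesis is used through the following result.

\begin{theorem}[{Kr\"amer \cite[Th.~4.1.2]{Kra}}]\label{thm:kraemer}
If $(A,\Theta)$ is a fake Jacobian, then there are an integer $e\geq1$ and an effective clean cycle $\Lambda$ with $2n$ branches such that
\[
[e]_\ast\cc(\IC_\Theta)=\Alt^n\Lambda-\eps\Alt^{n-2}\Lambda\,.
\]
\end{theorem}

The branches of $\Lambda$ correspond to the $2n$ weights of the standard representation of $\Sl_{2n}(\CC)$ or $\Sp_{2n}(\CC)$. The theorem makes no assertion about the dimensions of the subvarieties $Z$ whose conormal varieties occur in $\Lambda$.

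\subsection{A B\'ezout inequality}

\begin{lemma}\label{lem:bezout}
Let $\Lambda$ be an effective clean cycle with branches $p_1,\dots,p_N$, and let $L\subset\PP V$ be a general plane. Then
\[
\int_{L\cap U}\ \sum_{i,j=1}^N(p_i+p_j)^\ast\theta^2\ \leq\ 2N\deg c_2(\Lambda)+\deg\bigl(c_1(\Lambda)\ast c_1(\Lambda)\bigr)\,.
\]
\end{lemma}

\begin{proof}
Define $a\colon(A\times L)^2\to A$ by $a(x,\xi,x',\xi')=x+x'$. The group $\Aut(L)^2$ acts transitively on $L^2$, and the translates of the diagonal are the graphs of the automorphisms $\tau\in\Aut(L)$. By Kleiman's theorem, for general $\tau$ the condition $\xi'=\tau(\xi)$ cuts $\Lambda|_L\times\Lambda|_L$ properly, in an effective $2$-cycle $S_\tau$. The graph of $\tau$ has class $h^2+hh'+h'^2$, where $h,h'$ are the two hyperplane classes, and $h^{2-r}\cap[\Lambda|_L]$ pushes forward to $c_r(\Lambda)$. Hence
\[
a_\ast[S_\tau]=2Nc_2(\Lambda)+c_1(\Lambda)\ast c_1(\Lambda)\,.
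\]
Let $K\subset L\cap U$ be compact, and take a general $\tau$ so close to the identity that $\tau(K)\subset U$. For $\xi\in K$, the sheets of $S_\tau$ are given by the pairs $(p_i(\xi),p_j(\tau\xi))$. Since $a^\ast\theta^2$ is non-negative on every complex surface, we get
\[
\int_K\ \sum_{i,j}(p_i+p_j\circ\tau)^\ast\theta^2\ \leq\ \int_{S_\tau}a^\ast\theta^2=\deg a_\ast[S_\tau]\,.
\]
Now let $\tau$ tend to the identity, and then let $K$ exhaust $L\cap U$.
\end{proof}

\section{The characterization of Jacobians}\label{sec:jacobians}

The next lemma reduces the sums over subsets in Theorem~\ref{thm:kraemer} to sums over pairs.

\begin{lemma}\label{lem:identity}
Let $u_1,\dots,u_{2n}$ be vectors with sum zero in a finite-dimensional real vector space. For a homogeneous polynomial $F$ on this space, put
\[
\Sigma(F)=\sum_{|I|=n}F(u_I)-\eps\sum_{|I|=n-2}F(u_I)\,.
\]
If $F$ is quadratic, then $\Sigma(F)=m_1\sum_iF(u_i)$. If $F$ is quartic, then
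\[
\Sigma(F)=\frac{m_2}{2}\Bigl(\sum_{i,j=1}^{2n}F(u_i+u_j)-4n\sum_iF(u_i)\Bigr)-(6m_2-m_1)\sum_iF(u_i)\,.
\]
\end{lemma}

\begin{proof}
Homogeneous polynomials are linear combinations of powers of linear forms. We may thus assume that the $u_i$ are real numbers and that $F$ is $x^2$ or $x^4$. Let $s_k=\sum_iu_i^k$. As $s_1=0$, we have $\sum_{i,j}(u_i+u_j)^4=4ns_4+6s_2^2$, and the claims become
\begin{equation}\label{eq:scalar}
\Sigma(x^2)=m_1s_2\,,\qquad \Sigma(x^4)=m_1s_4+3m_2(s_2^2-2s_4)\,.
\end{equation}
The left-hand sides are symmetric polynomials in the $u_i$. On the hyperplane $s_1=0$, the first is therefore a multiple of $s_2$, and the second is a linear combination of $s_4$ and $s_2^2$. So it suffices to check \eqref{eq:scalar} at the points $(y,-y,z,-z,0,\dots,0)$, where
\[
s_2=2(y^2+z^2)\,,\qquad s_4=2(y^4+z^4)\,,\qquad s_2^2-2s_4=8y^2z^2
\]
are linearly independent. There $u_I=\alpha y+\beta z$ with $\alpha,\beta\in\{0,\pm1\}$. Among the subsets of size $k$, exactly $2\binom{2n-2}{k-1}$ have $\alpha\neq0$, the same number have $\beta\neq0$, and $4\binom{2n-4}{k-2}$ have $\alpha\beta\neq0$. Terms that are odd in $y$ cancel by symmetry. This gives
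\[
\Sigma(x^2)=2m_1(y^2+z^2)\,,\qquad\Sigma(x^4)=2m_1(y^4+z^4)+24m_2\,y^2z^2\,,
\]
which is \eqref{eq:scalar}.
\end{proof}

The signs of the coefficients are what matters. The numbers $m_1,m_2$ are positive, and $m_1/m_2$ equals $(4n-6)/(n-1)$ if $\eps=0$ and $(4n-2)/(n+1)$ if $\eps=1$. Both ratios are less than $4$, so
\begin{equation}\label{eq:sign}
6m_2-m_1>0\,.
\end{equation}

\begin{proposition}\label{prop:key}
Let $(A,\Theta)$ be a fake Jacobian, and let $e$ and $\Lambda$ be as in Theorem~\ref{thm:kraemer}. Then $m_1c_1(\Lambda)=e^2c_1(\Theta)$, and
\[
0\ \leq\ \frac{6m_2-m_1}{e^4}\,\deg c_2(\Lambda)\ \leq\ \frac{m_2}{2m_1^2}\,\deg\bigl(c_1(\Theta)\ast c_1(\Theta)\bigr)-\deg c_2(\Theta)\,.
\]
In particular, Proposition~\ref{prop:intro} holds.
\end{proposition}

\begin{proof}
Let $r\in\{1,2\}$, let $L\subset\PP V$ be a general $r$-plane, and let $\eta$ be a translation-invariant real $2r$-form on $A$. Since $[e]^\ast\eta=e^{2r}\eta$, Theorem~\ref{thm:kraemer} and \eqref{eq:integral} give
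\[
e^{2r}\int_{c_r(\Theta)}\eta=\int_{L\cap U}\Bigl(\sum_{|I|=n}p_I^\ast\eta-\eps\sum_{|I|=n-2}p_I^\ast\eta\Bigr)\,.
\]
At a point $\xi\in L\cap U$, let $u_i\in\Hom(T_\xi L,T_0A)$ be the differential of $p_i|_L$. These vectors sum to zero by \eqref{eq:constant}, and $u_I$ is the differential of $p_I|_L$. The function $F(u)=u^\ast\eta$ is a homogeneous real polynomial of degree $2r$, with values in the line of top-degree real forms on $T_\xi L$. So the integrand is $\Sigma(F)$, and we can apply Lemma~\ref{lem:identity} at each point.

For $r=1$ we obtain $e^2\int_{c_1(\Theta)}\eta=m_1\int_{c_1(\Lambda)}\eta$ for all $\eta$, which is the first claim. For $r=2$ and $\eta=\theta^2$ we obtain
\begin{align*}
e^4\deg c_2(\Theta)&+(6m_2-m_1)\deg c_2(\Lambda)\\
&=\frac{m_2}{2}\Bigl(\int_{L\cap U}\sum_{i,j}(p_i+p_j)^\ast\theta^2-4n\deg c_2(\Lambda)\Bigr)\\
&\leq\frac{m_2}{2}\deg\bigl(c_1(\Lambda)\ast c_1(\Lambda)\bigr)\,,
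\end{align*}
by Lemma~\ref{lem:bezout} with $N=2n$. Substituting $c_1(\Lambda)=e^2c_1(\Theta)/m_1$ gives the upper bound. The lower bound follows from \eqref{eq:integral} and \eqref{eq:sign}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We use the Matsusaka--Ran criterion in the following form (\cite{Ran}, \cite{Col}, \cite[Sec.~11.8]{BL}). \emph{Let $C_1,\dots,C_s$ be distinct irreducible curves in a ppav $(A,\Theta)$ of dimension $g$, such that the sets $C_i-C_i$ together generate $A$. If $\sum_i\deg[C_i]\leq g$, then the $C_i$ are smooth and $(A,\Theta)$ is the product of their Jacobians.}\footnote{The criterion is usually stated with total degree equal to $g$. A smaller degree cannot occur. Indeed, for $C=\sum_i C_i$ the Hermitian form $\frac{\sqrt{-1}}{2}\int_C\alpha\wedge\bar\beta$ on $V$ is positive definite. Relative to $\theta$, its trace is $\deg[C]$ and its determinant is an integer, the Pfaffian of $[C]\in\bigwedge^2\HH_1(A,\ZZ)$. The inequality of arithmetic and geometric means gives $\deg[C]\geq g$.}

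Let $(A,\Theta)$ be as in Theorem~\ref{thm:main}, and let $e$ and $\Lambda$ be as in Theorem~\ref{thm:kraemer}. Since $w_1\ast w_1=2w_2$ \cite[Cor.~16.5.8]{BL}, the hypotheses make the upper bound in Proposition~\ref{prop:key} vanish. Since also $\deg w_1=g$, that proposition yields
\begin{equation}\label{eq:degrees}
\deg c_2(\Lambda)=0\,,\qquad \deg c_1(\Lambda)=e^2g\,.
\end{equation}

\emph{Step 1: $\Lambda$ lies over curves and points.} Let $Z_i\subset A$ be the Zariski closure of the image of the branch $p_i$, so that the $\Lambda_{Z_i}$ are the components of $\Lambda$. Suppose that $\dim Z_i\geq2$. Then $p_i$ has rank at least $2$ somewhere. The planes $L$ such that $p_i|_L$ is immersive at some point form a non-empty open set in the classical topology, and this set contains a general plane. Then \eqref{eq:integral} gives $\deg c_2(\Lambda)>0$, contradicting \eqref{eq:degrees}. Hence each $Z_i$ is a point or a curve.

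\smallskip
\emph{Step 2: $\Theta$ is a sum of curves.} Let $q$ be a branch of $\Lambda_\Theta$. By Theorem~\ref{thm:kraemer}, $eq$ is a branch of $\Alt^n\Lambda$, say $eq=p_1+\dots+p_n$. The image of $q$ is Zariski dense in $\Theta$, so
\[
[e](\Theta)\subset Z_1+\dots+Z_n\,.
\]
The right-hand side is irreducible of dimension at most $n$. So equality holds, and $Z_1,\dots,Z_n$ are curves. For $i\leq n$ choose an irreducible curve $C_i\subset A$ with $[e](C_i)=Z_i$, making the same choice whenever $Z_i=Z_j$. Then $C_1+\dots+C_n$ is irreducible of dimension $n$, and it lies in $\bigcup_{t\in A[e]}(\Theta+t)$. It is therefore a translate of $\Theta$.

\smallskip
\emph{Step 3: these curves have total degree at most $g$.} A translation that preserves some $C_i$ preserves $\Theta$ by Step~2, and is thus trivial because the polarization is principal. So $C_i\cap(C_i+t)$ is finite for every non-zero $t\in A[e]$. Hence $[e]\colon C_i\to Z_i$ is birational, and $\deg[Z_i]=e^2\deg[C_i]$.

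If $Z$ is a point, then $c_1(\Lambda_Z)=0$. If $Z$ is a curve, then $c_1(\Lambda_Z)=[Z]$, since the conormal directions at a smooth point form a hyperplane of $\PP V$, which a general line meets once. Renumber so that $C_1,\dots,C_s$ are the distinct curves among $C_1,\dots,C_n$. Then $\Lambda_{Z_1},\dots,\Lambda_{Z_s}$ are distinct components of the effective cycle $\Lambda$, and \eqref{eq:degrees} gives
\[
\sum_{i=1}^s\deg[C_i]=\frac1{e^2}\sum_{i=1}^s\deg[Z_i]\ \leq\ \frac1{e^2}\deg c_1(\Lambda)=g\,.
\]
The subgroup generated by the sets $C_i-C_i$ contains $\Theta-\Theta=A$. By the Matsusaka--Ran criterion, $(A,\Theta)$ is a product of Jacobians of smooth curves. As $\Theta$ is irreducible, there is only one factor. \qed

\begin{remark}
Steps 1 and 2 use only that equality holds in Proposition~\ref{prop:intro}. By Schreieder's theorem \cite[Th.~1]{Sch}, an indecomposable ppav whose theta divisor is the sum of a curve and a subvariety of dimension $g-2$ is a Jacobian. Using it in place of Step~3, one sees that this single numerical equality already forces a fake Jacobian to be a Jacobian.
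\end{remark}

\end{document}
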